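\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{stmt}{}[subsection]
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\mathcal Op\,}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\LARGE Spaces of equidimensional maps\\[4pt] with prescribed singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Eliashberg and Mishachev proved the parametric $h$-principle for soft
$S$-immersions $V^q\to W^q$, leaving open the case of a closed surface $W$. We
prove it for every target and every $q\ge2$. We also pass from folds to arbitrary
prescribed Thom--Boardman singularities: if at least one singular point is not a
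fold, then the $h$-principle holds for the whole space of maps.
\end{abstract}

\tableofcontents

\section{Maps with prescribed singularities}

Consider manifolds $V$ and $W$ without boundary, of the same dimension $q$, and a
hypersurface $S\subset V$ which is closed as a subset. An \emph{$S$-immersion} is
a smooth map $V\to W$ which is a local diffeomorphism outside $S$ and which has
the form $(y,z)\mapsto(y,z^2)$, with $S=\{z=0\}$, near each point of $S$.
\textbf{Everywhere below $q\ge2$, $V$ is connected and $S$ is non-empty.}

For closed $V$, Eliashberg and Mishachev \cite{EM11} divided $S$-immersions into
taut and soft ones and described the taut ones. They proved the parametric
$h$-principle for the soft ones when $q\ge3$ or $W$ is an open surface. For a
closed surface $W$ they obtained only surjectivity on homotopy groups, and noted
that their method can be adapted to the torus. In this paper the restriction on
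$W$ is removed (Theorem \ref{t:main}). We obtain this from a relative version
(Theorem \ref{t:rel}), which also determines the homotopy type of the space of
maps with any other prescribed Thom--Boardman singularities (Theorem \ref{t:TB}).

\medskip
\textbf{Remarks. 1.} The existence theorem for $S$-immersions is due to Eliashberg
\cite{El70}, and the parametric statement was first formulated in \cite{El72}. See
\cite{AG} for a survey. Ryabichev extended the existence theorem to cusps on
surfaces \cite{Ry1} and to all generic singularities \cite{Ry2}. Theorem
\ref{t:TB} is a parametric counterpart of his result.

\textbf{2.} Several ideas come from \cite{EM11}: zigzags as the source of
flexibility, a covering of the parameter space by sets which carry disjoint
zigzags, and the use of Hirsch's theorem in one chamber after another. Folding
back and forth along slices, as in \ref{l:fill}, is Po\'enaru's method \cite{Po},
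and the idea of absorbing the extra folds into $S$ is from \cite{El70}. Like
\cite{Ry2}, we treat higher singularities by working first near the singular set
and then applying a relative theorem for folds. Neither the wrinkling theorem nor
the main theorem of \cite{EM11} is used.

\textbf{3.} The main new step is in Section \ref{s:forks}. Zigzags lie over curves
in $W$. In \cite{EM11} these curves are kept apart by general position, or by
placing them on the gradient lines of a function without critical points. Neither
is possible on a closed surface. We allow a deformation along one curve to destroy
the zigzags over the others, and show that the information needed to rebuild them
survives over the same curves.

\textbf{4.} We make no claims about maps with $\dim V>\dim W$.

\subsection{Formal $S$-immersions}

A smooth homomorphism $F:TV\to TW$ covering a map $f$ is \emph{holonomic} on an
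open set if $F=df$ there. It is a \emph{formal $S$-immersion} if $\det F$ vanishes
exactly on $S$, and transversally, and if the line field $\ker F$ is transversal
to $S$. A map $f$ is an $S$-immersion if and only if $df$ is a formal one. We
write $\fM(V,W,S)$ and $\fm(V,W,S)$ for the spaces of genuine and formal
$S$-immersions, with the $C^\infty$-topology. The differential $d$ embeds the
first space into the second.

Fix a line field $\kappa$ transversal to $S$. The $1$-forms which annihilate
$\kappa$ along $S$ are the sections of a vector bundle, with local frame
$dy_i,\,z\,dz$. Its dual is the folded tangent bundle $T_SV$. Formal
$S$-immersions with kernel $\kappa$ are the same as fiberwise isomorphisms
$T_SV\to TW$. For closed $V$ the space of these isomorphisms, which is the formal
space of \cite{EM11}, is weakly equivalent to $\fm(V,W,S)$ by \ref{a:kernel}.

Families are parametrized by points $s$ of a closed ball $K$, and are continuous
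in the $C^\infty$-topology. Phrases such as ``near'' and ``outside a compact set''
are meant uniformly in $s$. The symbol $\Op L$ denotes an unspecified neighborhood
of $L$, which may shrink during an argument. The closed unit ball of $\R^{q-1}$ is
denoted by $D$.

\subsection{Soft $S$-immersions}

Let $V$ be closed. Following \cite{EM11}, we call an $S$-immersion $f$ \emph{taut}
if it is invariant under an involution of $V$ whose fixed point set is $S$, and
\emph{soft} otherwise.

\begin{stmt}\label{t:main}
\textbf{\textup{(The $h$-principle for an arbitrary target)}}
Let $V$ be closed. For every $q\ge2$ and every $W$ the map
\[
d:\fM_\soft(V,W,S)\to\fm(V,W,S)
\]
is a weak homotopy equivalence.
\end{stmt}

By \cite[\S1.2]{EM11}, the taut maps form a union of components, and they
correspond to pairs consisting of an involution and an immersion of its quotient.
So the weak homotopy type of $\fM(V,W,S)$ is now described in all cases.

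For example, let $V=W=S^2$ and let $S$ be the equator. The taut part is equivalent
to $O(3)$. Since $T_SV$ is trivial, the soft part is equivalent to the space of
maps $S^2\to O(3)$. Thus, up to weak equivalence,
\[
\fM(S^2,S^2,S^1)\ \simeq\ O(3)\ \sqcup\ \big(O(3)\times\Omega^2S^3\big).
\]
There are exactly four components, and the two soft ones have fundamental group
$\mathbb Z/2\oplus\mathbb Z$.

In Section \ref{ss:forks} we define a \emph{fork} of an $S$-immersion, which is a
certain pair of paths in $V$. On a closed manifold, having a fork is the same as
being soft. The next theorem does not require $V$ to be compact.

\begin{stmt}\label{t:rel}
\textbf{\textup{(Relative version)}}
Let $L\subset K$ be closed, and let $F_s$, $s\in K$, be formal $S$-immersions
which are holonomic outside a compact subset of $V$. Suppose that for $s\in\Op L$
each $F_s$ is the differential of an $S$-immersion with a fork. Then there is a
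compactly supported homotopy $F_{s,t}$ of formal $S$-immersions, with
$F_{s,0}=F_s$ and fixed over $L$, such that every $F_{s,1}$ is the differential of
an $S$-immersion with a fork.
\end{stmt}

\textbf{Remark.} The assumption $q\ge2$ in \ref{t:main} is necessary. If $V=S^1$,
$W=\R$ and $S$ consists of two points, then $S$-immersions exist and all of them
are taut.

\subsection{Higher singularities}

A \emph{singularity pattern} on $V$ is a vector bundle $E$ of rank $q$ with a
homomorphism $\rho:TV\to E$ which near each point, in some trivialization of $E$,
is the differential of a Thom--Boardman map to $\R^q$ (see Section \ref{ss:TB}).
Examples are the natural map $TV\to T_SV$, the differential $TV\to f_0^*TW_0$ of
a generic map $f_0$ to any $q$-manifold $W_0$, and the natural map to the twisted
tangent bundle of \cite{Ry2}.

Let $\fm(\rho,W)$ be the space of fiberwise isomorphisms $B:E\to TW$. Let
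$\fM(\rho,W)$ consist of the maps $f$ with $df=B\circ\rho$ for some such $B$. All
these maps have the same kernels and the same Thom--Boardman strata. (In
\cite{Ry2} somewhat more is prescribed, namely the germs up to diffeomorphisms of
the target.) Since $f$ determines $B$, we regard $\fM(\rho,W)$ as a subspace of
$\fm(\rho,W)$.\footnote{The induced topology is the usual $C^\infty$-topology.
Indeed, in suitable local coordinates $\det\rho$ is a polynomial times a
non-vanishing function, and division by a polynomial is continuous \cite{Ho}.}
If all singular points are folds, we are in the situation of \ref{t:main}. In all
other cases there are no exceptional components.

\begin{stmt}\label{t:TB}
\textbf{\textup{(The $h$-principle for Thom--Boardman singularities)}}
Let $V$ be closed, and let $\rho$ be a singularity pattern with at least one
singular point which is not a fold. Then for every $W$ the inclusion
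$\fM(\rho,W)\to\fm(\rho,W)$ is a weak homotopy equivalence.
\end{stmt}

\section{Forks}\label{s:forks}

\subsection{Forks and softness}\label{ss:forks}

Let $f$ be an $S$-immersion, and let $\alpha_\loc$ be the involution of $\Op S$
which exchanges the two sheets of the fold. A \emph{fork} of $f$ over a path
$g:[a,b]\to W$ is a pair of continuous paths $\gamma_\pm:[a,b]\to V$ with
$f\circ\gamma_\pm=g$, such that
\begin{itemize}
\item $\gamma_+(a)=\gamma_-(a)\in S$, and $\gamma_+(t)\ne\gamma_-(t)$ for
$a<t\le b$;
\item $\gamma_\pm(t)\notin S$ for $a<t<b$;
\item at least one of the points $\gamma_\pm(b)$ lies in $S$.
\end{itemize}
The fork is \emph{regular} if $g$ is an immersion and $g'(t)$ does not lie in the
image of $d_{\gamma_\pm(t)}f$ whenever $\gamma_\pm(t)\in S$. The following is a
variant of the zigzag criterion of \cite{EM11}. Note that no path is required to
be embedded.

\begin{stmt}\label{l:soft}
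\textbf{\textup{(Forks detect softness)}}
An $S$-immersion which has a fork has a regular fork. If $V$ is closed, then an
$S$-immersion is soft if and only if it has a fork.
\end{stmt}

\begin{proof}
The set
\[
X=\{(x,x')\in(V\setminus S)^2:\ x\ne x',\ f(x)=f(x')\}
\]
is a $q$-manifold, and its projections to $V$ and to $W$ are local
diffeomorphisms. Its closure meets the diagonal $\Delta\subset V\times V$ exactly
over $S$. Near those points $X$ is the graph of $\alpha_\loc$ over the complement
of $S$. Let $X_0$ be the union of the components of $X$ whose closures meet
$\Delta$, and put $Y=\overline{X_0}\setminus(X_0\cup\Delta)$. Both sets are
symmetric, and each point of $Y$ has a coordinate in $S$. The pair of end points
of any fork belongs to $Y$.

Conversely, let $(x,x')\in Y$, with $x\in S$. Choose disjoint neighborhoods
$U\ni x$ and $U'\ni x'$ such that $f(y,z)=(y,z^2)$ on $U$, and $f$ is a
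diffeomorphism or a standard fold on $U'$. Take $(x_1,x_1')\in X_0$ very close to
$(x,x')$. By Sard's theorem we may assume that the line $y=\mathrm{const}$ through
$f(x_1)$ is transversal to $f|_S$. Move along this line towards $f(U\cap S)$, and
lift the motion starting from $x_1$ and from $x_1'$. Stop when one of the lifts
first meets $S$, which happens at the latest on arrival at $f(U\cap S)$. The lifts
stay in $U$ and $U'$, so their end points are distinct. Since $q\ge2$, we can
precede this pair of lifts by an immersed path in $X_0$ which joins it smoothly
and which leaves $\Delta$ in the form $(y_0,\pm\sqrt t)$ in fold coordinates. The
result is a regular fork.

It remains to show that, for closed $V$, the map $f$ is taut if and only if
$Y=\varnothing$. If $f$ is taut with involution $\alpha$, then the graph of
$\alpha$ over $V\setminus S$ is open and closed in $X$. It contains $X_0$, and so
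$Y=\varnothing$. If $Y=\varnothing$, then the projection $X_0\to V\setminus S$ is
proper, hence a covering. By compactness, if $(x,x')\in X_0$ and $x$ is close to
$S$, then $x'$ is close to $x$, so $x'=\alpha_\loc(x)$. Every component of
$V\setminus S$ contains such points $x$, so the covering has one sheet. Thus $X_0$
is the graph of a free involution of $V\setminus S$ which extends by
$\alpha_\loc$, and $f$ is taut.
\end{proof}

Let $I$ be a segment and $G:D\times I\to W$ an immersion. The curves $G(y,\cdot)$
are called its \emph{leaves}. By Sard's theorem almost every leaf is transversal
to $f|_S$. Every fork over a part of such a leaf is regular.

\begin{stmt}\label{l:stable}
\textbf{\textup{(Stability of regular forks)}}
Let $f_s$ be a family of $S$-immersions. Suppose that $f_{s_0}$ has a regular fork
$\gamma_\pm$ over $G(y_0,\cdot)|_{[a,b]}$, where $y_0\in\Int D$ and
$[a,b]\subset\Int I$. Then for $(s,y)$ near $(s_0,y_0)$ there are embedded arcs
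\[
\Gamma_{s,y}\subset\{(t,x)\in I\times V:\ f_s(x)=G(y,t)\},
\]
smooth in $y$ and continuous in $s$, such that $\Gamma_{s_0,y_0}$ is a slight
extension of the union of the graphs of $\gamma_\pm$. The critical points of $t$
on $\Gamma_{s,y}$ are non-degenerate. They are a minimum near the level $a$ and
one or two maxima near the level $b$. The two branches rising from the minimum to
the level of the lowest maximum form a fork of $f_s$.
\end{stmt}

\begin{proof}
By regularity, the equation $f_{s_0}(x)=G(y_0,t)$ is transversal along the two
graphs. Their union is therefore an arc in a smooth curve, and its two ends are
distinct. The critical points of $t$ on this curve are the points with $x\in S$,
and they are non-degenerate by the normal form of a fold. Extend the arc slightly
at both ends and apply the implicit function theorem.
\end{proof}

If $G$ is injective on $D\times I'$, then $x$ determines $(y,t)\in D\times I'$. So
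the parts of the arcs $\Gamma_{s,y}$ over $I'$ project to disjoint embedded arcs
in $V$, which sweep out an embedded product as $y$ varies.

\subsection{Trimming}

A \emph{fold chart} of $f$ is an embedding $e:D\times[-1,1]\to V$ such that
$f\circ e(y,z)=g(y,z^2)$ for an embedding $g:D\times[0,1]\to W$. Let
$\theta:D\times[0,1]\to[0,1]$ be a smooth function with $\p_u\theta(y,u)>0$, equal
to $u$ when $y$ is near $\p D$ or $u$ is near $1$. Replace $f$ in the chart by
\[
(y,z)\mapsto g\big(y,\theta(y,z^2)\big).
\]
The result is again an $S$-immersion, which we call a \emph{trimming} of $f$. It
pushes the fold into the region covered by its two sheets.

The functions $\theta$ form a convex set. Hence a trimming is a homotopy of
$S$-immersions, and it can be cut off in the parameter $s$. The new position
$\theta(\cdot,0)$ of the fold can be any function with values in $[0,1)$ which
vanishes near $\p D$, or any compact family of such functions. Indeed, take
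$\theta=u+\lambda(y)\beta(u)$, where $0\le\lambda\le1$, $-1<\beta'\le0$, $\beta=0$
near $1$, and $\beta(0)$ is close to $1$.

\begin{stmt}\label{l:survive}
\textbf{\textup{(Forks survive trimming)}}
Suppose that $f$ has a fork $\gamma_\pm$ over a path defined on $[a,b]$, and that
$f'$ is a trimming of $f$. Then $f'$ has a fork over the restriction of the same
path to a segment $[a',b']\subset[a,b]$. If the points $\gamma_\pm(t_0)$ are
$e(y,z)$ and $e(y,-z)$ with $z^2\le\theta(y,0)$, then one can take $a'\ge t_0$.
\end{stmt}

\begin{proof}
Consider the closed set $R=S\cup\{e(y,z):z^2\le\theta(y,0)\}$. The involution
$\alpha_\loc$ and the reflection $z\mapsto-z$ together define an involution
$\iota$ of $\Op R$. It preserves $f$ and $R$, and it fixes $S$.

Let $a'$ be the last time at which $\gamma_+(t)\in R$ and
$\gamma_-(t)=\iota\gamma_+(t)$. This closed condition holds at $a$ and at $t_0$.
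It fails at $b$, where the two points are distinct and one of them is fixed by
$\iota$. So $a'<b$.

For $t$ slightly larger than $a'$ we still have $\gamma_-(t)=\iota\gamma_+(t)$. If
$a'>a$, this is because $f$ is injective near $\gamma_-(a')$. If $a'=a$, it is
because $\gamma_\pm(t)$ are distinct points with the same image near a fold point.
By the maximality of $a'$, both points therefore lie outside $R$ for such $t$. Let
$b'\in(a',b]$ be the first time after $a'$ at which one of them returns to $R$.

Define a continuous map $r:\overline{V\setminus R}\to V$ as the identity outside
the chart, and inside it by $r(e(y,z))=e(y,z')$, where $\theta(y,z'^2)=z^2$ and
$zz'\ge0$. Then $f'\circ r=f$, and $r(x)\in S$ if and only if $x\in R$. Two
distinct points have the same image under $r$ if and only if they lie in $R$ and
are exchanged by $\iota$. Hence the paths $r\circ\gamma_\pm|_{[a',b']}$ form a
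fork of $f'$.
\end{proof}

No transversality is needed here, and the fork may cross the chart in any way. The
segment $[a',b']$ need not depend continuously on the data.

\subsection{Disjoint zigzag boxes}

Fix a smooth function $\zeta:\R\to\R$ with $\zeta(z)=z$ for $|z|\ge2$, whose only
critical points are a non-degenerate maximum $\zeta(-1)=1$ and a non-degenerate
minimum $\zeta(1)=-1$. Put
\[
Q=D\times[-3,3],\qquad P(y,z)=(y,\zeta(z)).
\]
Let $F$ be a formal $S$-immersion covering $f$, and let $g:Q\to W$ be an
embedding. A \emph{zigzag box}, or simply a \emph{box}, of $F$ over $g$ is an
embedding $e:Q\to V$ such that $F$ is holonomic near $e(Q)$ and
$f\circ e=g\circ P$. In the language of \cite{EM11} this is a thickened long
zigzag. A box contains a fork, formed by the branches of $\zeta$ which rise from
$z=1$ to the level $1$. Restricting to disjoint balls in $D$, we can split a box
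into any finite number of disjoint boxes.

\begin{stmt}\label{l:small}
\textbf{\textup{(From a zigzag to a small box)}}
Let $K'\subset K$ be compact, let $I$ and $J$ be segments, and let
$G:D\times I\to W$ be an embedding. For $s\in\Op K'$, let $f_s$ be $S$-immersions
and $e_s:D\times J\to V$ embeddings with $f_s\circ e_s(y,z)=G(y,t_s(y,z))$.
Suppose that each function $t_s(y,\cdot)$ has exactly two critical points, both
interior and non-degenerate, and that each of its three monotone branches takes a
fixed value $c$ in its interior. Then for every small $\e>0$, two trimmings inside
$e_s(D\times J)$ produce a family of boxes, $s\in\Op K'$, over the embedding
$(y,u)\mapsto G(\e y,c+\e u)$.
\end{stmt}

\begin{proof}
The three points at the level $c$ bound two adjacent segments, each containing one
critical point. By \ref{a:morse} these segments sweep out two fold charts. Trim in
both, so that for $|y|\le1/2$ the maximal value becomes $c+\e$ and the minimal
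value becomes $c-\e$. For small $\e$ the outer branches reach the levels
$c\pm3\e$. On the segment where $|t_s-c|\le3\e$, the new function $(t_s-c)/\e$ has
the same end values and critical values as $\zeta|_{[-3,3]}$. By \ref{a:morse} it
becomes $\zeta$ after a reparametrization.
\end{proof}

In particular, a family of boxes over $g$ can be \emph{shrunk} by trimmings inside
these boxes, so that its image in $W$ lies arbitrarily close to $g(0)$.

\begin{stmt}\label{p:boxes}
\textbf{\textup{(Disjoint boxes for a family)}}
Let $U\subset K$ be open, let $K_0\subset U$ be compact, and let $f_s$, $s\in U$,
be $S$-immersions with forks. After finitely many families of trimmings, compactly
supported in $U\times V$, there exist compact sets $K_1,\dots,K_n\subset U$
covering $K_0$, embeddings $g_1,\dots,g_n:Q\to W$ with disjoint images, and
families of boxes $e_{j,s}$ over $g_j$, $s\in\Op K_j$.
\end{stmt}

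\begin{proof}
Let $m$ be a positive integer and $K'\subset U$ a compact set. A \emph{strip of
length $m$} over $K'$ is an immersion $G:D\times[0,m]\to W$ such that
\begin{itemize}
\item $G$ is injective on $D\times I$ for every segment $I$ of length at most $3$;
\item for all $s\in K'$ and $y\in D$ the map $f_s$ has a fork over
$G(y,\cdot)|_{[a,b]}$ for some $0<a<b<m$.
\end{itemize}
No continuity of these forks is required. By \ref{l:survive}, \emph{a strip
remains a strip after any trimming}. It also remains a strip when $D$ is replaced
by a smaller ball.

We shall maintain a finite collection of strips and of families of boxes, such
that the boxes lie over embeddings $g_j$ with disjoint images, and the compact
parameter sets of the strips and of the boxes together cover $K_0$. Initially
there are no boxes. For each $s\in K_0$ choose a regular fork by \ref{l:soft}.
Extend its curve slightly, thicken it to an immersion of a product, and stretch
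its parameter. By \ref{l:stable} this gives a strip over a neighborhood of $s$.
Finitely many such neighborhoods cover $K_0$.

It suffices to show that a strip $G$ of length $m$ over $K'$ can be replaced by
finitely many families of boxes and finitely many strips of length $m-1$, with no
strips if $m=1$. Treating the longest strips first, we then remove all strips in
finitely many steps.

\smallskip
\emph{Avoiding the old boxes.} The finitely many points $g_j(0)$ have finitely
many preimages under $G$. Since $\dim D\ge1$, we can replace $D$ by a smaller ball
so that the image of $G$ misses these points. Shrink the old boxes until it misses
all the sets $g_j(Q)$.

\smallskip
\emph{Local operations.} For each $s_0\in K'$ choose $y_0\in\Int D$ whose leaf is
transversal to $f_{s_0}|_S$, and choose a fork over a segment $[a,b]$ of this
leaf. The fork is regular, so \ref{l:stable} applies. Let $K''$ be a small compact
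neighborhood of $s_0$, let $O$ be a small open neighborhood of $y_0$, and let
$D'\subset O$ be any closed ball. Put $I_0=[0,\min(3,m)]$. There are three cases,
and only the second occurs when $m=1$.

\emph{Case 1: $a>1$.} All nearby forks begin after $t=1$. So $G|_{D'\times[1,m]}$,
with its parameter shifted, is a strip of length $m-1$ over $K''$.

\emph{Case 2: $a\le1$ and $b\le2$.} The arcs $\Gamma_{s,y}$ lie over $I_0$, where
$G$ is injective. Say $\gamma_+(b)\in S$. Consider the subarc which starts on
$\gamma_-$ just below the level $b$, descends to the minimum, rises along
$\gamma_+$ to the maximum, and descends a little beyond it. If it starts close
enough to $b$, its three branches cross a common level $c$. This persists for
nearby $(s,y)$. By \ref{l:small}, trimming gives a family of boxes, $s\in\Op K''$,
over an embedding with image in $G(D'\times I_0)$.

\emph{Case 3: $a\le1$ and $b>2$.} The nearby forks begin before $t=3/2$ and end
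after $t=2$. By \ref{a:morse}, their parts with $t\le2$ and $y\in D'$ sweep out a
family of fold charts. Trim so that the fold moves to $t=3/2$ for $s\in K''$ and
for $y$ in a smaller ball $D''\subset\Int D'$. By the last assertion of
\ref{l:survive}, for these $(s,y)$ there are forks which begin at $t\ge3/2$. So
$G|_{D''\times[1,m]}$ gives a strip of length $m-1$ over $K''$.

\smallskip
\emph{Assembling the operations.} Cover $K'$ by finitely many sets $K''$. In the
corresponding open sets $O$ choose pairwise disjoint balls $D'$. The sets
$G(D'\times I_0)$ are disjoint from one another and from all the old sets
$g_j(Q)$, and each operation takes place in the preimage of its own set. So the
operations can be performed together, and none of them touches an old box or a box
made by another operation. They commute, so by \ref{l:survive} a strip made by one
of them survives the others. The remaining old strips survive as well.
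\end{proof}

\section{Proofs of the main theorems}

In Sections \ref{ss:near}--\ref{ss:fill} we fix a closed set $L\subset K$ and use
the following convention. \emph{Each given family of homomorphisms is holonomic
over $\Op L$ and outside a compact subset of its source. ``Homotopic'' means
homotopic with compact support and relative to $\Op L$.}

\subsection{Solutions near the singular set}\label{ss:near}

Call a family of homomorphisms $F_s:TV\to TW$ \emph{locally integrable} if near
each point of $K\times V$ one has $F_s=A_s\circ d\phi_s$. Here $\phi_s$ is a family
of maps to $\R^q$, and the $A_s(x):\R^q\to T_{f_s(x)}W$ form a family of
isomorphisms.

Every family of formal $S$-immersions is locally integrable. Indeed, choose
coordinates depending on $s$ in which $S=\{z=0\}$ and $\p_z$ spans $\ker F_s$.
Take $\phi_s=(y,z^2)$, and let $A_s$ have columns $F_s(\p_{y_i})$ and
$F_s(\p_z)/2z$.

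\begin{stmt}\label{l:near}
\textbf{\textup{(The $h$-principle near the singular set)}}
Let $\Sigma=\Sigma_1\supset\dots\supset\Sigma_{n+1}=\varnothing$ be closed subsets
of $V$ such that each $M_i=\Sigma_i\setminus\Sigma_{i+1}$ is a submanifold of
positive codimension. Let $F_s$ be a locally integrable family covering maps
$f_s$, invertible outside $\Sigma$ and injective on each $TM_i$. Then it is
homotopic to a family which is holonomic near $\Sigma$. The homotopy has the form
$B_{s,t}\circ F_s$, where $B_{s,t}:f_s^*TW\to TW$ are fiberwise isomorphisms.
\end{stmt}

\begin{proof}
We omit $s$ from the notation. Call a map $u$ from an open subset of $V$ to a
manifold \emph{adapted} if $du=\bar du\circ F$ for a smooth homomorphism $\bar du$
defined on $f^*TW$. This homomorphism is unique, and in families we require it to
be continuous in $s$. The local maps $\phi$ are adapted. Smooth functions of
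adapted maps are adapted, and $\bar d$ obeys the chain rule.

There are adapted bump functions with arbitrarily small support around any point
$(s_0,x_0)$. To see this, note that the fiber of $\phi_{s_0}$ through $x_0$ meets
$V\setminus\Sigma$ and each $M_i$ in a discrete set. It is therefore countable,
and it misses the boundary of some arbitrarily small ball $U\ni x_0$. Compose
$\phi_s|_U$ with a bump function supported close to $\phi_{s_0}(x_0)$, multiply by
a bump function in $s$, and extend by zero.

We argue by descending induction on $i$. Suppose that $F$ is holonomic near
$\Sigma_{i+1}$, and put $M=M_i$. Apply \ref{a:hirsch}(a) to the monomorphism
$F|_{TM}$. By the covering homotopy property, the resulting homotopy is induced by
a homotopy $B_t$ supported away from $\Sigma_{i+1}$. So we may assume that
$F|_{TM}=d(f|_M)$.

Let $N$ be the set of points of $K\times\Sigma_i$ which have no neighborhood where
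$F$ is holonomic. It is a compact subset of $(K\setminus L)\times M$. Near a point
of $N$ write $F=A\circ d\phi$. Here $\phi|_M$ is an embedding. In a chart of $W$
put
\[
\psi(\phi(x)+v)=f(x)+A(x)v,
\]
where $x\in M$ and $v$ is a small vector in a fixed complement of $d\phi(TM)$. Then
$u=\psi\circ\phi$ is adapted, and along $M$ we have $u=f$ and $\bar du=\id$.

Cover $N$ by the domains of finitely many such maps $u_j$, staying away from
$L\times V$ and $K\times\Sigma_{i+1}$. Using the bump functions, choose adapted
functions $\chi_j$ with compact supports in these domains and with $\sum\chi_j=1$
near $N$. Embed $W$ in a Euclidean space, with tubular retraction $r$. Near
$K\times\Sigma_i$ put
\[
u=r\Big(\sum\chi_ju_j+\big(1-\sum\chi_j\big)f\Big).
\]
This map is adapted, since $f$ is adapted near $(K\times\Sigma_i)\setminus N$.
Along $\Sigma_i$ all the maps being averaged are equal, so the terms containing
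$\bar d\chi_j$ cancel, and $u=f$, $\bar du=\id$ there. Hence near $\Sigma_i$ the
homomorphism $\bar du$ is close to the tautological map $f^*TW\to TW$. It equals
that map outside the supports of the $\chi_j$. Join the two by a short homotopy,
using geodesics, parallel transport and linear interpolation, and cut the homotopy
off away from $\Sigma_i$. This makes $F$ equal to $du$ near $\Sigma_i$.
\end{proof}

\subsection{Solutions outside a ball}

As in \cite{EM11}, a \emph{chamber} is a component of $V\setminus S$.

\begin{stmt}\label{l:ball}
\textbf{\textup{(Collecting the defect in one ball)}}
Let $\Omega\subset V\setminus S$ be a non-empty open set. Every family of formal
$S$-immersions is homotopic to one which is holonomic outside a compact subset of
$\Omega$.
\end{stmt}

\begin{proof}
By \ref{l:near} we may assume that $F_s$ is holonomic near $S$. It then fails to
be holonomic in only finitely many chambers. Since $V$ is connected, there is a
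finite tree in the adjacency graph of the chambers which contains all of these,
and whose root is a chamber meeting $\Omega$. We show how to make the family
holonomic in a chamber $C$ at the expense of an adjacent chamber $C'\ne C$,
keeping it holonomic near $S$. We can then remove the leaves of the tree one by
one, and finish by applying \ref{a:hirsch}(b) in the root.

Take a point of the wall between $C$ and $C'$. By \ref{a:morse} there are small
fold charts $e_s$ around it, with $z>0$ in $C$, in which $F_s=d(g_s\circ\pi)$. Here
$\pi(y,z)=(y,z^2)$, and the $g_s$ are embeddings of $D\times[-1,1]$. By
\ref{a:isotopy} we may assume that $e_s=e$ does not depend on $s$.

Form a manifold $C^+$ by attaching $\Int D\times(-1,1)$, with coordinates $(y,u)$,
to $C$. The attachment identifies $e(y,z)$ with $\pi(y,z)$ for $0<z<1$. The result
is connected, and it is Hausdorff because $C$ is disjoint from $S$. The
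homomorphisms $F_s|_C$ and $dg_s$ define monomorphisms $\Phi_s:TC^+\to TW$. By
\ref{a:hirsch}(b) there is a homotopy $\Phi_{s,t}$ to a family which is holonomic
outside a compact subset of $\{u<0\}$.

Since this homotopy has compact support, there is $\delta\in(0,1)$ such that it is
stationary when $y$ is near $\p D$ and $0\le u\le\delta^2$. Choose a function
$\chi:\R\to[0,1]$ which equals $1$ near $0$ and vanishes for $z\le-\delta$. Put
$F_{s,t}=\Phi_{s,t}$ on $C$. On the half $z\le0$ of the chart put
\[
F_{s,t}=\Phi_{s,\,t\chi(z)}\circ d\pi,
\]
and put $F_{s,t}=F_s$ elsewhere. This is a homotopy of formal $S$-immersions. At
its end the family is holonomic on $C$ and near $S$, and no chamber other than $C$
and $C'$ has been affected.
\end{proof}

\subsection{Filling the ball by a serpentine}\label{ss:fill}

Po\'enaru's construction needs many parallel folds. We obtain them from the two
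folds of $P$ by means of a tube which crosses these folds many times.

\begin{stmt}\label{l:fill}
\textbf{\textup{(The model filling)}}
Let $\Phi_s:T(\Int Q)\to TW$ be a family of monomorphisms, and let
$S_0=\{z=\pm1\}$. Then $\Phi_s\circ dP$ is homotopic, through formal
$S_0$-immersions of $\Int Q$, to a holonomic family.
\end{stmt}

\begin{proof}
It is enough to construct a compactly supported homotopy which stays holonomic
over $\Op L$. Replacing its time $t$ by $t\beta(s)$, for a suitable cut-off
function $\beta$, then makes it fixed over a smaller neighborhood of $L$.

\smallskip
\emph{Step 1: slices.} Choose a product $Q'=D'\times J\subset\Int Q$ of a ball and
a segment such that $\Phi_s=dg_s$ outside a compact subset of $\Int Q'$. Apply
\ref{a:hirsch}(a) to the slices $\Int D'\times\{c\}$, with $c\in J$ as an
additional parameter. We obtain $\e>0$, immersions
\[
h_{s,c}:D'\times[c-\e,c+\e]\to W,
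\]
and homotopies from $\Phi_s$ to $dh_{s,c}$, all smooth in $c$. The homotopies are
stationary, and $h_{s,c}=g_s$, whenever
\begin{equation}\label{e:rel}
s\in\Op L,\quad\text{or $c$ is near $\p J$,}\quad\text{or $y$ is near $\p D'$.}
\end{equation}
Restricting the $c$-th homotopy to the $c$-th slice gives a homotopy of $\Phi_s$.
After it, $\Phi_s(y,z)=d_{(y,z)}h_{s,z}$ on $Q'$. From now on we omit $s$. By
compactness there is $\eta\in(0,1)$ such that
\begin{equation}\label{e:inv}
dh_c+\mu\,\p_ch_c\otimes dz\quad\text{is invertible for all }|\mu|\le\eta .
\end{equation}

\smallskip
\emph{Step 2: an oscillating function.} Divide $J$ into segments $J_i$ shorter
than $\e$. Choose a Morse function $Z:J\to J$ which maps each $J_i$ to itself, is
the identity near $\p J_i$, and has total variation greater than $|J_i|/\eta$ on
$J_i$. Then there is a smooth function $\tau:J\to J$ which maps each $J_i$ onto
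itself, is constant near each critical point of $Z$ and near each end point of
$J_i$, and satisfies $0\le\tau'\le\eta|Z'|$. Thus $|Z-\tau|<\e$, and $\tau'/Z'$ is
a smooth function of absolute value at most $\eta$. Let $2n$ be the number of
critical points of $Z$.

\smallskip
\emph{Step 3: the serpentine.} Since $q\ge2$, there is an embedded arc in $\Int Q$
which crosses the slab $|z|\le2$ along $n$ vertical segments, alternately upwards
and downwards, and which otherwise lies in $|z|>2$. Thicken it to an orientation
preserving embedding $T:Q'\to\Int Q$ which has product form
$T(y,z)=(l_i(y),m_i(z))$ near the $i$-th segment, and whose remaining part lies in
$|z|>2$. The map $P$ preserves each vertical segment of the slab and is the
identity outside the slab. Therefore
\[
P^{-1}(T(Q'))=T(Q'),\qquad P\circ T=T\circ(\id\times Z_0),
\]
where $Z_0:J\to J$ equals $m_i^{-1}\circ\zeta\circ m_i$ near the $i$-th segment and
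is the identity elsewhere. The function $Z_0$ has $2n$ critical points, all
non-degenerate. After reparametrizing the arc we may assume that they are the
critical points of $Z$. Then $Z_0'$ and $Z'$ have the same sign everywhere.

By the disc theorem there is a compactly supported isotopy $\psi_t$ of $\Int Q$
with $\psi_0=\id$ and $\psi_1|_{Q'}=T$. Use the homotopy
$\Phi\circ d(\psi_t^{-1}\circ P)$ of formal $S_0$-immersions. Its end is holonomic
outside a compact subset of $T(\Int Q')$, and in the coordinates $T$ it equals
$\Phi\circ d(\id\times Z_0)$. The remaining homotopies take place in these
coordinates and are supported in $\Int Q'$.

\smallskip
\emph{Step 4: joining the slices.} Choose $\chi:D'\to[0,1]$ which vanishes near
$\p D'$, and such that $h_c=g$ for all $c$ when $y$ is near the closure of
$\{\chi\ne1\}$. Deform $Z_0(z)$ linearly to $(1-\chi(y))Z_0(z)+\chi(y)Z(z)$. The
critical points in $z$ stay fixed and non-degenerate, so this gives a homotopy of
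formal $S_0$-immersions. The result is holonomic when $y$ is near the closure of
$\{\chi\ne1\}$. For the other $y$ it equals
\[
d_{(y,Z(z))}h_c\circ d(\id\times Z),\qquad\text{with } c=Z(z).
\]
Move the index $c$ linearly from $Z(z)$ to $\tau(z)$, which is possible since
$|Z-\tau|<\e$. Finally, the map $f(y,z)=h_{\tau(z)}(y,Z(z))$ has differential
\[
df=\Big(dh_c+\frac{\tau'}{Z'}\,\p_ch_c\otimes dz\Big)\Big|_{c=\tau(z)}
\circ d(\id\times Z).
\]
By \eqref{e:inv}, the linear homotopy to $df$ consists of formal $S_0$-immersions.
By \eqref{e:rel}, the last two homotopies are stationary near the closure of
$\{\chi\ne1\}$, near $\p Q'$, and over $\Op L$. Over $\Op L$ the earlier
homotopies consist of differentials of compositions of $g$ with $S_0$-immersions,
so they are holonomic.
\end{proof}

\begin{stmt}\label{p:onebox}
\textbf{\textup{(The $h$-principle in the presence of one box)}}
Suppose that a family of formal $S$-immersions has a family of boxes $e_s$ over an
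embedding $g$, defined for all $s\in K$. Then it is homotopic to a holonomic
family.
\end{stmt}

\begin{proof}
By \ref{a:isotopy} we may assume that $e_s$ is constant, and we identify $Q$ with
its image. The manifold $V\setminus(D\times[-2,2])$ is connected. Apply
\ref{l:ball} to it, with $\Omega=\Int D\times(2,3)$. The resulting family $F_s$ is
holonomic outside a compact subset of $\Omega$, and it is unchanged near
$D\times[-2,2]$. On $\Int Q$ it equals $\Phi_s\circ dP$, where $\Phi_s=dg$ for
$|z|\le2$ and $\Phi_s=F_s$ for $|z|\ge2$. Now apply \ref{l:fill}.
\end{proof}

\subsection{Proof of Theorems \ref{t:rel} and \ref{t:main}}

Let $F_s$ be as in \ref{t:rel}. Let $U\supset L$ be an open set over which the
family consists of $S$-immersions with forks, and let $L'\subset U$ be a compact
neighborhood of $L$.

\smallskip
\emph{Step 1: boxes over $L'$.} Apply \ref{p:boxes} with $K_0=L'$. We obtain
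disjoint families of boxes $e_{j,s}$, $s\in\Op K_j$. Enlarge the sets $K_j$
slightly, so that their interiors in $K$ cover $L'$. All further homotopies will
be fixed over $\Op L'$.

\smallskip
\emph{Step 2: boxes over the rest of $K$.} Let $s\in K\setminus\bigcup\Int K_j$.
The boxes $e_{j,s}$ with $s\in K_j$ meet $S$ in finitely many disjoint closed
discs. These cannot cover $S$, which has positive dimension and no boundary. So
$s$ has a compact neighborhood $K'\subset K\setminus L'$ over which all these boxes
miss a fixed closed ball centered at a point of $S$. Cover
$K\setminus\bigcup\Int K_j$ by finitely many such sets $K'$. Replace the
corresponding balls by smaller ones, centered on $S$ and pairwise disjoint.

In each ball we create a box over $\Op K'$. Let $Q^+$ be a product slightly larger
than $Q$. Thickening a small arc which crosses $S$ twice gives an embedding $e$ of
$Q^+$ into the interior of the ball with $e^{-1}(S)=\{z=\pm1\}$. By \ref{a:kernel},
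a homotopy supported in the ball makes $\p_z$ span the kernel of $F_s\circ de$.
Then $F_s\circ de=A_s\circ dP$, where $A$ is a map from $K\times Q^+$ to the frame
bundle of $W$. Since $K\times Q^+$ is contractible, $A$ is homotopic to
$(s,x)\mapsto d_{P(x)}g$, where $g:Q^+\to W$ is an embedding whose differential
lies in the same component of the frame bundle. Cut this homotopy off near
$\p Q^+$, and cut the combined homotopy off outside $\Op K'$.

Now all of $K$ is covered by the interiors of finitely many compact sets which
carry disjoint families of boxes.

\smallskip
\emph{Step 3: induction over simplices.} Triangulate $K$ so finely that each
simplex lies in one of these sets. By splitting boxes, assign to every simplex
$\sigma$ two families of boxes $e_\sigma$ and $e^*_\sigma$ over $\Op\sigma$, so that
all the boxes defined for a given $s$ are disjoint. We treat the simplices in
order of increasing dimension, and maintain two conditions:
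\begin{itemize}
\item the family is holonomic near $L'$ and near all treated simplices;
\item $e_\sigma$ is a family of boxes over $\Op\sigma$ for every untreated
$\sigma$, and so is $e_\sigma^*$ for every $\sigma$.
\end{itemize}

Let $\sigma$ be the next simplex. Write $\sigma=\sigma_0\cup\sigma_1$, where
$\sigma_0$ is a closed cell in the interior of $\sigma$, and $\sigma_1$ is a closed
collar of $\p\sigma$ near which the family is already holonomic. Let $N\subset K$
be a closed ball which is a thin neighborhood of $\sigma_0$. We may assume that $N$
meets only the simplices $\sigma'\supseteq\sigma$, and that all their boxes
$e_{\sigma'}$, $e^*_{\sigma'}$ are defined over $N$.

By \ref{a:isotopy} we may assume that these boxes are constant over $N$. Delete all
of them except $e_\sigma$ from $V$. The remaining manifold is connected, and over
$N$ the family is holonomic outside a compact subset of it. Apply \ref{p:onebox} to
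this manifold and the box $e_\sigma$, with $N$ in place of $K$ and
$N\cap(L'\cup\sigma_1)$ in place of $L$. Cut the homotopy off by a function on $K$
which is supported in $N$ and equals $1$ near $\sigma_0$. The family is now
holonomic near $\sigma$, and both conditions hold.

At the end every $F_s$ is holonomic. It has a box $e_\sigma^*$, and hence a fork.
Let $F_{s,t}$ be the total homotopy. Over $L'$ it consists of trimmings, so by
\ref{l:survive} it stays among $S$-immersions with forks. Choose
$\beta:K\to[0,1]$ equal to $0$ on $L$ and to $1$ outside $L'$. The homotopy
$F_{s,\,t\beta(s)}$ proves Theorem \ref{t:rel}.

\smallskip
Now let $V$ be closed. Any map $(K,\p K)\to(\fm(V,W,S),\fM_\soft(V,W,S))$ can be
deformed so that it sends a collar of $\p K$ to $\fM_\soft(V,W,S)$. By
\ref{l:soft} and \ref{t:rel}, it is then homotopic relative to $\p K$ to a map
into $\fM_\soft(V,W,S)$. This holds for balls $K$ of every dimension, including
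$0$, and proves Theorem \ref{t:main}.\qed

\subsection{Proof of Theorem \ref{t:TB}}

\begin{stmt}\label{l:cusp}
\textbf{\textup{(Higher singularities force cusps)}}
An equidimensional Thom--Boardman map with a singular point which is not a fold
has a cusp point.
\end{stmt}

\begin{proof}
Cusps are dense in $\Sigma^{1,1}$. So it suffices to show that
$\Sigma^k\ne\varnothing$ with $k\ge2$ implies $\Sigma^{1,1}\ne\varnothing$. Choose
$x_0\in\Sigma^k\setminus\Sigma^{k,k}$. Write the map near $x_0$ as
$(y,z)\mapsto(y,h(y,z))$, where $z,h\in\R^k$. The matrix function $M=\p_zh$
vanishes at $x_0$, and it is a submersion there by transversality. As
$x_0\notin\Sigma^{k,k}$, there is $v\in\R^k$ with $w=\p_z^2h(x_0)(v,v)\ne0$.

Let $M_0$ be a matrix with kernel $\R v$ and image $w^\perp$. Let $R_t$,
$t\in[0,1]$, be a path of rotations with $R_0=\id$ and $R_1w=-w$. For small $\e>0$,
a local section of $M$ gives a path $x_t$ close to $x_0$ with $M(x_t)=\e R_tM_0$.
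These points lie in $\Sigma^1$ and have kernel $\R v$. The derivative of $\det M$
along $v$ at $x_t$ is a non-zero multiple of
\[
\big\langle R_tw,\ \p_z^2h(x_t)(v,v)\big\rangle .
\]
This number is positive for $t=0$ and negative for $t=1$. Where it vanishes, the
kernel is tangent to $\Sigma^1$, that is, $x_t\in\Sigma^{1,1}$.
\end{proof}

Let $\Sigma$ be the singular set of $\rho$, and let $\Sigma'\subset\Sigma$ be the
set of points which are not folds. The set $\Sigma'$ is closed and is a finite
union of submanifolds of codimension at least $2$. Hence $V'=V\setminus\Sigma'$ is
connected. The hypersurface $S=\Sigma\setminus\Sigma'$ is closed in $V'$, and it is
non-empty because by \ref{l:cusp} the pattern has a cusp point.

Near that point every $f\in\fM(\rho,W)$ is equivalent to
$(y,z)\mapsto(y,z^3+3y_1z)$. For small $y_1<0$ the function $z^3+3y_1z$ has a
maximum and a minimum. The two branches which rise from the minimum to the level
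of the maximum form a fork of the $S$-immersion $f|_{V'}$.

Let $B_s\in\fm(\rho,W)$, $s\in K$, be a family which lies in $\fM(\rho,W)$ over
$L=\p K$. We may assume that it does so over $\Op L$. By Section \ref{ss:TB}, the
family $F_s=B_s\circ\rho$ satisfies the hypotheses of \ref{l:near}. So after a
homotopy of $B_s$, fixed over $\Op L$, it is holonomic near $\Sigma$. In
particular it is holonomic outside a compact subset of $V'$.

Theorem \ref{t:rel} now gives a homotopy $F_{s,t}$ to a holonomic family,
compactly supported in $V'$ and fixed over $L$. By \ref{a:kernel} there are
compactly supported diffeomorphisms $\psi_{s,t}$ of $V'$, fixed on $S$ and equal
to the identity for $t=0$ and for $s\in L$, such that $F_{s,t}\circ d\psi_{s,t}$
has the same kernel as $\rho$ along $S$. Then
$F_{s,t}\circ d\psi_{s,t}=B_{s,t}\circ\rho$ for a homotopy $B_{s,t}$ in
$\fm(\rho,W)$. This homotopy is fixed over $L$ and ends in $\fM(\rho,W)$.\qed

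\section{Appendix: immersions, normal forms and strata}

This section states the classical facts used above.

\subsection{The Smale--Hirsch theorem}

\begin{stmt}\label{a:hirsch}
\textbf{\textup{(Relative parametric immersion theorem, \cite{Hi,EM02})}}
Let $L\subset K$ be closed, and let $\Phi_s:TM\to TW$, $s\in K$, be monomorphisms
which are holonomic over $\Op L$. In each of the following cases the conclusion is
reached by a compactly supported homotopy of monomorphisms, fixed over $\Op L$.
\begin{itemize}
\item[\textup{(a)}] Let $N\subset M$ be a submanifold with $\dim N<q$, closed as a
subset and possibly equal to $M$. If the family is holonomic near the complement
in $N$ of a compact set, then it can be made holonomic near $N$.
\item[\textup{(b)}] Let $M$ be connected of dimension $q$, and let
$\Omega\subset M$ be open and non-empty. If the family is holonomic outside a
compact set, then it can be made holonomic outside a compact subset of $\Omega$.
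\end{itemize}
The homotopy can be chosen smooth in time and in any parameters in which $\Phi_s$
is smooth.
\end{stmt}

To reduce (b) to the usual formulation, take a compact connected domain $M_0$
whose interior contains the non-holonomic set and a closed ball
$\Omega_0\subset\Omega$. Then $M_0\setminus\Int\Omega_0$ is built on a collar of
$\p M_0$ from handles of index less than $q$.

\subsection{Normal forms and isotopies}

\begin{stmt}\label{a:morse}
\textbf{\textup{(Morse lemma with parameters)}}
Suppose that two families of functions on a segment have only interior
non-degenerate critical points, and that corresponding functions have the same
sequence of end values and critical values. Then they differ by a unique family of
increasing reparametrizations. Moreover, a family of $S$-immersions parametrized by
a ball takes the form $(y,z)\mapsto(y,z^2)$ in suitable families of source and
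target charts around any given point of $S$.
\end{stmt}

For the first assertion, match the monotone branches. Near a critical point of a
function $t$ with critical value $m$, the signed root $\pm\sqrt{|t-m|}$ is a
coordinate, so the matching is smooth. For the second, choose target coordinates
whose first $q-1$ members restrict to coordinates on $S$, and apply the same
formula to the last one.

\begin{stmt}\label{a:kernel}
\textbf{\textup{(Changing the kernel field)}}
Let $\kappa_s$ and $\kappa_s'$ be compact families of line fields along $S$,
transversal to $S$, which agree outside a compact set $N\subset S$. There is a
family of isotopies $\psi_{s,t}$ of $V$, fixed on $S$ and supported near $N$, with
$d\psi_{s,1}(\kappa_s)=\kappa'_s$. The isotopy is the identity whenever
$\kappa_s=\kappa'_s$.
\end{stmt}

Indeed, identify a tubular neighborhood of $S$ with the normal bundle $\nu$. The
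two line fields are graphs of homomorphisms $\nu\to TS$. Let $a_s$ be the second
homomorphism minus the first. Take the flow of the vector field whose value at
$v\in\nu$ is the horizontal lift of $a_s(v)$, cut off away from $S$. Its
differential along $S$ is the shear $(w,v)\mapsto(w+ta_s(v),v)$.

\begin{stmt}\label{a:isotopy}
\textbf{\textup{(Isotopy extension for pairs, \cite{Ce})}}
Let $e_s$ be a family of embeddings of a finite disjoint union of copies of $Q$
into $V$, parametrized by a ball, with $e_s^{-1}(S)$ independent of $s$. Then
$e_s=\psi_s\circ e_{s_0}$ for a family of compactly supported diffeomorphisms
$\psi_s$ of the pair $(V,S)$ with $\psi_{s_0}=\id$.
\end{stmt}

When we assume that a family of charts or boxes is constant, we mean that we
deform $F_s\circ d\psi_s$ and then compose the result with $d\psi_s^{-1}$.

\subsection{Thom--Boardman strata}\label{ss:TB}

A map $\phi$ between $q$-manifolds is a \emph{Thom--Boardman map} if its jet
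extensions are transversal to all Boardman submanifolds. This is a generic
condition. By \cite{Bo}, for such a map the sets
\[
\Sigma^i=\{x:\dim\ker d_x\phi=i\},\qquad
\Sigma^{I,j}=\{x\in\Sigma^I:\dim(\ker d_x\phi\cap T_x\Sigma^I)=j\}
\]
are submanifolds. The set $\Sigma^i$ has codimension $i^2$, and $\Sigma^{I,j}$ has
positive codimension in $\Sigma^I$ when $j>0$. These sets depend only on the
kernels of $d\phi$, so they are defined globally for a singularity pattern $\rho$.

A non-empty stratum whose symbol has length $q+1$ has last index $0$. Hence $\rho$
is injective on its tangent spaces. The dimensions in the definition are upper
semicontinuous, so the union of the strata whose symbols are lexicographically at
least a given one is closed. This provides the filtration required in
\ref{l:near}.

The points of $\Sigma^{1,0}$ are the folds, and the points of $\Sigma^{1,1,0}$ are
the cusps. The conditions defining them, including transversality, do not change
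when the differential is composed with a bundle isomorphism. Near a cusp a map is
equivalent to $(y,z)\mapsto(y,z^3+3y_1z)$, see \cite{Mo}.

\begin{thebibliography}{EM11}

\bibitem[AG]{AG} D.~\'Alvarez-Gavela, \emph{Flexibility of singularities and
beyond}, arXiv:2409.15401.

\bibitem[Bo]{Bo} J.~M.~Boardman, \emph{Singularities of differentiable maps},
Publ. Math. IH\'ES \textbf{33} (1967), 21--57.

\bibitem[Ce]{Ce} J.~Cerf, \emph{Topologie de certains espaces de plongements},
Bull. Soc. Math. France \textbf{89} (1961), 227--380.

\bibitem[El70]{El70} Y.~Eliashberg, \emph{On singularities of folding type},
Math. USSR Izv. \textbf{4} (1970), 1119--1134.

\bibitem[El72]{El72} Y.~Eliashberg, \emph{Surgery of singularities of smooth
mappings}, Math. USSR Izv. \textbf{6} (1972), 1302--1326.

\bibitem[EM02]{EM02} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the
$h$-principle}, Graduate Studies in Mathematics 48, AMS, 2002.

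\bibitem[EM11]{EM11} Y.~Eliashberg and N.~Mishachev, \emph{Topology of spaces of
$S$-immersions}, arXiv:1108.1270.

\bibitem[Hi]{Hi} M.~Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math.
Soc. \textbf{93} (1959), 242--276.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{On the division of distributions by
polynomials}, Ark. Mat. \textbf{3} (1958), 555--568.

\bibitem[Mo]{Mo} B.~Morin, \emph{Formes canoniques des singularit\'es d'une
application diff\'erentiable}, C. R. Acad. Sci. Paris \textbf{260} (1965),
5662--5665 and 6503--6506.

\bibitem[Po]{Po} V.~Po\'enaru, \emph{On regular homotopy in codimension $1$},
Ann. of Math. \textbf{83} (1966), 257--265.

\bibitem[Ry1]{Ry1} A.~Ryabichev, \emph{Eliashberg's $h$-principle and generic maps
of surfaces with prescribed singular locus}, arXiv:1810.00205.

\bibitem[Ry2]{Ry2} A.~Ryabichev, \emph{Maps of manifolds of the same dimension
with prescribed Thom--Boardman singularities}, arXiv:1810.10990.

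\end{thebibliography}

\end{document}
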